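# A Short Proof of the Conditions for the Linearizability of Two-Input Systems by a Two-Dimensional Endogenous Dynamic Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gstöttner, Kolar and Schöberl characterized the two-input systems whose linearization requires an endogenous dynamic feedback of dimension exactly two. We give a short proof of their theorem. It uses no normal forms, and no external result except the Frobenius theorem.

**Keywords:** Flatness; Dynamic feedback linearization; Involutive distributions

## 1. Introduction

Flatness, a notion due to Fliess, Lévine, Martin and Rouchon (1995), underlies many methods for trajectory planning and tracking. A control system

$$\dot x=f(x,u)$$

is flat if its state and input can be recovered, without integration, from a suitable output and finitely many of its time derivatives. The simplest flat systems are the static feedback linearizable ones, characterized by Jakubczyk and Respondek (1980). All others need a dynamic feedback for their linearization (Fliess et al., 1999). The least dimension $d$ of a linearizing endogenous feedback is called the difference of the system.

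For two inputs, Nicolau and Respondek settled the case $d=1$ (2016a) and, under an additional assumption, the case $d=2$ (2016b). Gstöttner, Kolar and Schöberl removed this assumption, first by a sequential test that transforms the system step by step (2021a), and then by conditions on a sequence of distributions (2021b). The latter result is Theorem 5.1 below. Its proof first shows that a minimal flat output depends only on $x$ and $u$, so that a prolongation theorem of Gstöttner et al. (2020) applies. Necessity is then obtained from explicit bases of iterated brackets for the prolonged system, with a separate analysis for an exceptional case. Sufficiency is obtained by constructing triangular forms, case by case.

Our contribution is a proof of the same theorem that needs none of these steps. We attach a difference to each involutive distribution that can serve as the input distribution of the system, and express it as a corank. If this corank is two, a single intersection of involutive distributions produces a neighbor of difference one (Lemma 4.4). The branches of the theorem then turn out to be the test for $d=1$, applied to this neighbor.

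Several ideas come from earlier work. Lowering the difference by a one-fold prolongation is the principle of the sequential test, and Gstöttner et al. (2021b) remark that their theorem could be derived from that test. Lemmas 4.3(b) and 4.4(b) are coordinate-free counterparts of its steps, proved here directly from the definition of flatness. Involutive subdistributions of corank one are the main tool of Nicolau and Respondek (2016a) and of Nicolau, Respondek and Li (2025). Lemma 4.5 is a form of the single-input theorem of Charlet, Lévine and Marino (1989), see also Nicolau et al. (2025), and we prove it by the ruled manifold argument of Sluis (1993) and Rouchon (1994). The distribution in Lemma 7.1(c) is the one constructed by Gstöttner et al. (2021b). The jet space setting is that of Fliess et al. (1999).

Sections 2 and 3 fix the notation and the setting, and Section 4 develops the reduction. The theorems are stated in Section 5, illustrated in Section 6 and proved in Sections 7 and 8. The remaining proofs of lemmas are in the appendix.

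## 2. Notation

For a distribution $G$, we write $G^\perp$ for its annihilator, $G^{(1)}=G+[G,G]$ for its first derived distribution, and $\overline G$ for its involutive closure. Its Cauchy characteristic distribution $\mathcal C(G)=\{c\in G:[c,G]\subset G\}$ is involutive. The symbol $\subset$ allows equality, and $G\subset_k H$ denotes an inclusion of corank $k$. If $A\subset_1G$, then $G^{(1)}=G+[A,G]$. In particular, $\mathcal C(G)$ has corank at least two in a non-involutive $G$.

Subscripts on $u$ and $y$ denote time derivatives. For a multi-index $R=(r_1,r_2)$, we set $\#R=r_1+r_2$ and let $y_{[R]}$ be the collection of all $y^j_i$ with $0\le i\le r_j$. Integers are added to $R$ componentwise.

## 3. Preliminaries

All objects are smooth and all statements are local. Like Gstöttner et al. (2021b), we work at generic points, where the distributions that occur have constant rank. We consider a system

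$$\dot x=f(x,u),\qquad \dim x=n,\quad \dim u=2,\quad \operatorname{rank}\partial_uf=2. \tag{1}$$

**Definition 3.1.** A *flat output* of (1) is a pair $y=\varphi(x,u,\dots,u_q)$ such that the differentials of all $y^j_i$ are linearly independent and

$$x=F_x(y_{[R-1]}),\qquad u=F_u(y_{[R]})$$

for some $R$. Its *difference* is $\#R-n$, with $R$ chosen minimal. The system is *flat* if it has a flat output. Its difference $d$ is the least difference of a flat output, and $d=\infty$ if there is none.

On the state and input manifold $\mathcal X\times\mathcal U$, put $f=f^i\partial_{x^i}$ and

$$D_{-1}=0,\qquad D_0=\operatorname{span}\{\partial_{u^1},\partial_{u^2}\},\qquad D_i=D_{i-1}+[f,D_{i-1}]\quad(i\ge1).$$

We work on the jet space with coordinates $(x,u,u_1,u_2,\dots)$. Functions and one-forms involve finitely many coordinates, while vector fields may have infinitely many components. A *distribution* on this space is the annihilator of finitely many one-forms. It is the preimage of a distribution on a finite jet space, so the Frobenius theorem applies to it. The full tangent bundle is denoted by $T$.

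Distributions on $\mathcal X\times\mathcal U$ are identified with their preimages. This respects coranks, derived distributions, closures and Cauchy characteristics. Every involutive distribution containing $D_{-1}$ is such a preimage, because its first integrals depend only on $x$ and $u$.

The time derivative is the Lie derivative along $\tau=f+\sum_{k\ge0}u^j_{k+1}\partial_{u^j_k}$. For a distribution $G$, define

$$G^+=G+[\tau,G],\qquad G^-=\{v\in G:[v,\tau]\in G\},$$

with iterates $G^{+k}$ and $G^{-k}$. Both operations preserve inclusions, and $(G^-)^+\subset G$. For $\omega\in G^\perp$ and $v\in G$ we have $\dot\omega(v)=\omega([v,\tau])$, so that

$$(G^-)^\perp=\operatorname{span}\{\omega,\dot\omega:\omega\in G^\perp\},\qquad (G^+)^\perp=\{\omega\in G^\perp:\dot\omega\in G^\perp\}. \tag{2}$$

Hence $G^-$ is involutive whenever $G$ is, and $D_0^-=D_{-1}$.

Since $\tau-f\in D_0$, the brackets $[v,\tau]$ and $[v,f]$ agree modulo any involutive distribution that contains $D_0$ and $v$. For $G\supset D_0$ this gives

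$$\overline G+G^+=\overline G+[f,G],\qquad\text{and}\qquad G^+=G+[f,G]\ \text{ if $G$ is involutive}. \tag{3}$$

We use (3) without further mention to pass between $f$ and $\tau$.

The map $v\mapsto[v,\tau]$ induces an isomorphism $G/G^-\to G^+/G$. Let $\mu(G)$ be the common dimension of these quotients. If $G\subset H\subset G^+$, the same map induces a surjection $H/G\to H^+/G^+$. Therefore

$$G\subset H\subset G^+\quad\Longrightarrow\quad \dim(H^+/G^+)\le\dim(H/G)\quad\text{and}\quad\mu(H)\le\mu(G). \tag{4}$$

If $\mu(H)=\mu(G)$, the surjection is injective. It annihilates $H^-$, so

$$G\subset H\subset G^+\ \text{ and }\ \mu(H)=\mu(G)\quad\Longrightarrow\quad H^-\subset G. \tag{5}$$

We also need two standard facts about brackets.

**Lemma 3.2.**

(a) Let $G$ be involutive and $K\subset G$. Then $K\subset\mathcal C(G^+)$ if and only if $[G,K^+]\subset G^+$. In particular, $G^-\subset\mathcal C(G^+)$.

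(b) If $A\subset_1E\subset_1\overline E$ and $[A,A]\subset E$, then $\mathcal C(E)\subset_1A$.

## 4. State Distributions

**Definition 4.1.** A distribution $G$ is *linearizable* if $G,G^+,G^{+2},\dots$ are all involutive and one of them equals $T$. A *state distribution* is an involutive $G$ with $\mu(G)\le2$ and $G^{-k}\subset D_0$ for some $k\ge0$. Its *difference* is

$$\delta(G)=\min\{\dim(G/B): B\subset G\text{ is a linearizable state distribution}\},$$

where $\min\emptyset=\infty$.

The basic example is $D_0$, whose first integrals are the states $x$. Informally, the first integrals of any state distribution form a state of the same system. Passing from $G$ to $G^-$ prolongs both inputs, and passing to a state distribution of corank one in $G$ prolongs one input.

**Lemma 4.2.** Let $G$ be a state distribution.

(a) We have $\mu(G)=2$, and $G^-$ is a state distribution with $(G^-)^+=G$. Every distribution contains some $G^{-k}$.

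(b) Every involutive $H$ with $G\subset H\subset G^+$ and $\mu(H)=2$ is a state distribution, and $H^-\subset G$.

(c) Every involutive $K$ with $G^-\subset K\subset G$ is a state distribution.

**Lemma 4.3.**

(a) $\delta(D_0)=d$.

(b) For a state distribution $G$ we have $\delta(G^-)=\delta(G)$. If $G^+$ is involutive and $\mu(G^+)=2$, then $G^+$ is a state distribution with $(G^+)^-=G$ and $\delta(G^+)=\delta(G)$.

The next lemma takes the place of the prolongation theorem.

**Lemma 4.4.** Let $G$ be a state distribution.

(a) If $K\subset_1G$ is a state distribution, then $G^-\subset_1K$, $G\subset_1K^+\subset_1G^+$ and $\delta(G)\le\delta(K)+1$.

(b) If $\delta(G)=2$, there is a state distribution $K\subset_1G$ with $\delta(K)=1$.

*Proof.* Every state distribution $B\subsetneq G$ satisfies

$$G\cap B^+\ne B. \tag{6}$$

Indeed, let $k\ge1$ be minimal with $G^{-k}\subset B$. Then $G^{-(k-1)}=(G^{-k})^+$ lies in $G\cap B^+$ but not in $B$.

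(a) By (6) with $B=K$ we have $G\subset K^+$, and (5) gives $G^-\subset K$. The coranks follow from $\mu(G)=\mu(K)=2$. The inequality is immediate from the definition of $\delta$.

(b) Let $B\subset_2G$ be a linearizable state distribution, and put

$$K=G\cap B^+.$$

This distribution is involutive and lies in $G$, and $\mu(K)\le2$ by (4). So it is a state distribution. By (6), $K\ne B$. Also $K\ne G$, since otherwise $G=B^+$ would be linearizable. Thus $B\subset_1K\subset_1G$ and $\delta(K)\le1$. Equality follows from (a). ∎

The last lemma of this section accounts for the dimension conditions in items 1 and 3b of Theorem 5.1.

**Lemma 4.5.** Let (1) be flat, and let $G$ be a state distribution that is not linearizable. Then the sequence $G,G^+,G^{+2},\dots$ has a first non-involutive member $G^{+k}$, and $\mu(G^{+i})=2$ for all $i<k$.

## 5. Main Results

If all $D_i$ are involutive, then $d\in\{0,\infty\}$ by Lemmas 4.3(a) and 4.5. We therefore assume that the sequence has a first non-involutive member $D_{k_1}$. The following two theorems are Theorems 5.1 and 5.2 of Gstöttner et al. (2021b), and we keep the item numbers of the first. Dimensions are counted on $\mathcal X\times\mathcal U$.

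**Theorem 5.1.** The system (1) is flat with $d=2$ if and only if the following conditions hold.

**1.** $\dim D_i=2(i+1)$ for $i=1,\dots,k_1$.

**2a.** If $D_{k_1-1}\subset\mathcal C(D_{k_1})$, one of the following holds.

- **A.** $D_{k_1}\subset_1\overline D_{k_1}\subset_1\overline D_{k_1}+[f,D_{k_1}]$. Set $E_{k_1+1}=\overline D_{k_1}$ and go to 3b.
- **B.** $D_{k_1}\subset_2\overline D_{k_1}$ and $[f,\mathcal C(D_{k_1}^{(1)})]\subset D_{k_1}^{(1)}$. Set $k_2=k_1+1$ and $E_{k_2}=D_{k_1}^{(1)}$, and go to 4a.II.

**2b.** If $D_{k_1-1}\not\subset\mathcal C(D_{k_1})$, there is a vector field $v_c\in D_{k_1-1}$, $v_c\notin D_{k_1-2}$, for which

$$E_{k_1-1}=D_{k_1-2}+\operatorname{span}\{v_c\},\qquad E_{k_1}=D_{k_1-1}+\operatorname{span}\{[v_c,f]\}$$

satisfy $E_{k_1-1}\subset\mathcal C(E_{k_1})$ and the remaining items.

**3a.** If $E_{k_1}$ from 2b is non-involutive, then $E_{k_1}\subset_1\overline E_{k_1}\subset_1\overline E_{k_1}+[f,E_{k_1}]$. Set $F_{k_1+1}=\overline E_{k_1}$ and go to 5.

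**3b.** Otherwise, the sequence continued by $E_i=E_{i-1}+[f,E_{i-1}]$ has a first non-involutive member $E_{k_2}$, and $\dim E_i=2i+1$ for $i=k_1+1,\dots,k_2$.

**4a.** If $E_{k_2-1}\subset\mathcal C(E_{k_2})$, both of the following hold.

- **I.** $E_{k_2}\subset_1\overline E_{k_2}$.
- **II.** $\overline E_{k_2}=T$ or $\overline E_{k_2}\subset_1\overline E_{k_2}+[f,E_{k_2}]$. Set $F_{k_2+1}=\overline E_{k_2}$.

**4b.** If $E_{k_2-1}\not\subset\mathcal C(E_{k_2})$, then $F_{k_2}=E_{k_2-1}+\mathcal C(E_{k_2})$ is involutive.

**5.** The sequence continued by $F_i=F_{i-1}+[f,F_{i-1}]$ consists of involutive distributions and reaches $T$.

**Theorem 5.2.** The system (1) is flat with $d=1$ if and only if item 1 holds and items 4 and 5 hold with $D_i$ and $k_1$ in place of $E_i$ and $k_2$.

### 5.1. Verification of the Conditions

The only choice in Theorem 5.1 is that of $v_c$, and only its direction modulo $D_{k_1-2}$ matters. By the identity (9) in the appendix,

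$$\beta(v,w)=[v,[w,f]]\bmod D_{k_1}$$

is a symmetric bilinear map on the plane $D_{k_1-1}/D_{k_1-2}$. In case 2b it is nonzero, and an admissible $v_c$ satisfies $\beta(v_c,v_c)=0$. A nonzero binary quadratic form vanishes on at most two lines, so at most two branches have to be examined.

### 5.2. Computation of Flat Outputs

The sufficiency proof yields a linearizable state distribution $N$ whose sequence $N,N^+,\dots$ contains the $F_i$, and for which some $N^{-k}$ has corank two in $D_0$. The construction in Appendix A.3, applied to $N^{-k}$, gives a flat output of difference two.

## 6. Example

We illustrate Lemma 4.4 with a system treated by Gstöttner et al. (2021b),

$$\dot x^1=u^1,\qquad \dot x^2=u^2,\qquad \dot x^3=u^1u^2.$$

Here $k_1=1$, and $y=(x^2,\,x^3-x^1u^2)$ is a flat output with $R=(3,2)$. The annihilator $B$ of $\mathrm dy_{[R-1]}$ has corank two in $D_0$. On $\mathcal X\times\mathcal U$,

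$$B^+=\operatorname{span}\{\partial_{u^1},\ \partial_{x^1}+u^2\partial_{x^3}\},\qquad K=D_0\cap B^+=\operatorname{span}\{\partial_{u^1}\}.$$

The intersection thus selects $v_c=\partial_{u^1}$. The non-involutive distribution $E_1=K^+=D_0+B^+$ is a sum of two involutive distributions containing $K$, which explains why $K\subset\mathcal C(E_1)$. Finally, $\overline E_1=B^{+2}$ is the annihilator of $\mathrm dx^2$, and items 1, 2b, 3a and 5 hold.

## 7. Proof of Theorem 5.2

We treat $d=1$ first, for arbitrary state distributions, because this is the form needed for $d=2$.

A state distribution $G$ is *critical* if $D=G^+$ is non-involutive. In that case $\delta(G)\ge1$. A *splitting* of $G$ is an involutive $H$ with $G\subset_1H\subset_1D$. Every splitting satisfies $D\subset H^+$.

**Lemma 7.1.** Let $G$ be critical and $D=G^+$.

(a) A splitting $H$ with $H^+\ne D$ is a state distribution. It satisfies $H^-\subset_1G$, $D\subset_1H^+$ and $\delta(G)\le\delta(H)+1$.

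(b) If $G\subset\mathcal C(D)$, every splitting satisfies $H^+\ne D$.

(c) Suppose that

$$G\subset\mathcal C(D),\qquad D\subset_1\overline D,\qquad\text{and}\qquad\big(\overline D=T\ \text{ or }\ \overline D\subset_1\overline D+D^+\big). \tag{7}$$

Then there is a splitting with $H^+=\overline D$.

**Proposition 7.2.** For a critical $G$ with $D=G^+$, the following are equivalent.

(i) $\delta(G)=1$.

(ii) $G$ has a linearizable splitting $N$.

(iii) One of the following tests is passed:

- **(Ta)** (7) holds and $\overline D$ is linearizable;
- **(Tb)** $G\not\subset\mathcal C(D)$ and $G+\mathcal C(D)$ is linearizable.

In this case $D\subset_1\overline D=N^+$.

*Proof.* (i)⇒(ii). Take a linearizable state distribution $B\subset_1G$. By Lemma 4.4(a), $N=B^+$ is a splitting.

(ii)⇒(i). Since $N^+$ is involutive, $N^+\ne D$. Lemma 7.1(a) gives $\delta(G)\le1$ and $D\subset_1N^+$, so that $N^+=\overline D$.

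(ii)⇒(iii). Suppose first that $G\subset\mathcal C(D)$. The distribution $\overline D=N^+$ is linearizable, and by (4) it has corank at most one in $D^+$. If the corank is zero, the involutive distribution $(\overline D)^-$ contains $D$, and hence equals $\overline D$. Then $\mu(\overline D)=0$, which for a linearizable distribution means $\overline D=T$. So (Ta) holds.

Now suppose that $G\not\subset\mathcal C(D)$. Lemma 3.2(b) gives $\mathcal C(D)\subset_1N$. Hence $G+\mathcal C(D)=N$, and (Tb) holds.

(iii)⇒(ii). Under (Ta), the splitting from Lemma 7.1(c) is linearizable. Under (Tb), put $N=G+\mathcal C(D)$. It lies between $G$ and $D$, and it differs from both because neither is linearizable. ∎

*Proof of Theorem 5.2.* By Lemma 4.5, item 1 holds for every flat system. Under item 1, Lemma 4.3 shows that $D_{k_1-1}$ is critical with $\delta(D_{k_1-1})=d$. The remaining conditions are (Ta) and (Tb) for $D_{k_1-1}$. ∎

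The following consequence is used once in each direction of the next proof.

**Corollary 7.3.** Let $G$ be critical with $\delta(G)=1$, and let $G^-\subset_1K\subset_1G$. If $K\subset\mathcal C(K^+)$ and $K^+$ is not linearizable, then $G\subset\mathcal C(G^+)$.

*Proof.* We have $G\subset_1K^+\subset_1G^+$. A linearizable splitting $N$ differs from $K^+$, so $G^+=K^++N$. Since $[K,K^+]\subset K^+$ and $[K,N]\subset N$, we get $K\subset\mathcal C(G^+)$. Lemma 3.2(a) turns this into $[G,K^+]\subset G^+$. Together with $[G,N]\subset N$, this proves the claim. ∎

## 8. Proof of Theorem 5.1

Item 1 is necessary by Lemma 4.5, so we assume it in both directions. Put

$$G=D_{k_1-1},\qquad D=G^+=D_{k_1}.$$

By Lemma 4.3, $G$ is critical, $G^-=D_{k_1-2}$ and $\delta(G)=d$.

Let $H$ be a splitting of $G$, and set $E_{k_1}=H$ and $E_{i+1}=E_i^+$. Since $\dim H=2k_1+1$, item 3b says that this sequence has a first non-involutive member $E_{k_2}$ and that $\mu(E_i)=2$ for $k_1\le i<k_2$. If this holds, Lemmas 4.2(b) and 4.3(b) show that $H$ is a state distribution and that $E_{k_2-1}$ is critical with the same difference. Items 4 and 5 are then the tests (Ta) and (Tb) for $E_{k_2-1}$. Proposition 7.2 gives

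$$\text{items 3b, 4, 5}\quad\Longrightarrow\quad H\text{ is a state distribution with }\delta(H)=1. \tag{8}$$

For a flat system the converse holds as well, because Lemma 4.5 supplies item 3b.

### Necessity

Let $d=2$. By Lemma 4.4 there is a state distribution $K$ with

$$\delta(K)=1,\qquad G^-\subset_1K\subset_1G\subset_1H\subset_1D,\qquad\text{where }H=K^+.$$

Since $K$ is involutive and contains $D_{-1}$, we can write $K=G^-+\operatorname{span}\{v_c\}$ with a vector field $v_c$ on $\mathcal X\times\mathcal U$. Then $H=G+\operatorname{span}\{[v_c,f]\}$. Thus $K$ and $H$ are the candidates for $E_{k_1-1}$ and $E_{k_1}$ in item 2b.

*The case that $H$ is non-involutive.* Here $K$ is critical and has a linearizable splitting $N$. As $G$ is not linearizable, $N\ne G$, and so $H=G+N$. Both summands are involutive and contain $K$, whence $K\subset\mathcal C(H)$. Therefore $K$ passes (Ta). In particular $H\subset_1\overline H=H^{(1)}$, so $\overline H$ has the same codimension as $D$, and $\overline H\ne T$.

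If we had $G\subset\mathcal C(D)$, then $\overline H=H+[G,H]$ would be contained in $D$, and hence equal to $D$. This is impossible because $D$ is non-involutive. So item 2b applies and holds, and (Ta) for $K$ gives items 3a and 5.

*The case that $H$ is involutive.* Lemma 4.5, applied to $K$, gives $\mu(H)=2$. By Lemma 4.3(b), the splitting $H$ is a state distribution with $H^-=K$ and $\delta(H)=1$. By the converse of (8), items 3b, 4 and 5 hold for $E_{k_1}=H$.

If $G\not\subset\mathcal C(D)$, item 2b holds because $\mathcal C(H)=H$, and we are done. So let $G\subset\mathcal C(D)$. We have $D\subset_1H^+$, and there are two possibilities.

- *$H^+$ is involutive.* Then $H^+=\overline D$, and $\mu(H^+)=2$ by item 3b. Both inclusions in $H^+\subset D^+\subset H^{+2}$ have corank at most one by (4), so both have corank one. This is item 2a.A, with $E_{k_1+1}=H^+$.

- *$H^+$ is non-involutive.* Then $H$ is critical, $H^-\subset_1G\subset_1H$, and $G^+=D$ is not linearizable. Corollary 7.3, with $(H,G)$ in place of $(G,K)$, gives $H\subset\mathcal C(H^+)$. Equality holds since $H\subset_2H^+$. It follows that $D^{(1)}=D+[H,D]\subset H^+$, and so $D^{(1)}=H^+$. Hence $\mathcal C(D^{(1)})=H$ and $[f,\mathcal C(D^{(1)})]\subset D^{(1)}$. Moreover, $H$ passes (Ta). This gives $D\subset_1D^{(1)}\subset_1\overline D$, which completes item 2a.B, and it gives items 4a.II and 5.

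### Sufficiency

Assume the conditions of the theorem. We first show that $\delta(G)\le2$. By Lemmas 4.4(a) and 7.1(a), it suffices to find a state distribution of difference one that either has corank one in $G$ or is a splitting of $G$.

*Items 2b and 3a.* Put $K=E_{k_1-1}$, so that $K\subset_2K^+=E_{k_1}$. As $K^+$ is non-involutive and $K\subset\mathcal C(K^+)$, we have $K=\mathcal C(K^+)$. So $K$ is involutive, and it is a state distribution by Lemma 4.2(c). Items 3a and 5 show that it passes (Ta). Hence $\delta(K)=1$.

*Items 2b and 3b.* The distribution $E_{k_1}$ is a splitting, and (8) applies.

*Item 2a.A.* Lemma 7.1(c) provides a splitting $H$ with $H^+=\overline D=E_{k_1+1}$, and (8) applies.

*Item 2a.B.* Put $E=D^{(1)}$ and $H=\mathcal C(E)$. From $G\subset\mathcal C(D)$ and $G\subset_2D$ we get $D\subset_1E$, and hence $E\subset_1\overline E=\overline D$. Lemma 3.2(b) gives $H\subset_1D$. The Jacobi identity gives $[G,[D,D]]\subset E$, so $G\subset H$. Thus $H$ is a splitting. By hypothesis $H^+\subset E$, and Lemma 7.1(a),(b) shows that $H$ is a state distribution with $H^+=E$. By items 4a.II and 5 it passes (Ta). Hence $\delta(H)=1$.

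Since $G$ is critical, it remains to exclude $\delta(G)=1$. In that case $\overline D$ would be linearizable with $D\subset_1\overline D$, by Proposition 7.2. This contradicts item 2a.B, and it contradicts item 2a.A followed by 3b. Under item 2b, the distribution $K=E_{k_1-1}$ satisfies $K\subset\mathcal C(K^+)$, and $K^+=E_{k_1}$ is not linearizable by item 3a or 3b. Corollary 7.3 would then give $G\subset\mathcal C(D)$, contrary to item 2b. Therefore $d=\delta(G)=2$. ∎

## References

Charlet, B., Lévine, J., & Marino, R. (1989). On dynamic feedback linearization. *Systems & Control Letters, 13*, 143–151.

Fliess, M., Lévine, J., Martin, P., & Rouchon, P. (1995). Flatness and defect of non-linear systems: Introductory theory and examples. *International Journal of Control, 61*, 1327–1361.

Fliess, M., Lévine, J., Martin, P., & Rouchon, P. (1999). A Lie–Bäcklund approach to equivalence and flatness of nonlinear systems. *IEEE Transactions on Automatic Control, 44*, 922–937.

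Gstöttner, C., Kolar, B., & Schöberl, M. (2020). On the linearization of flat two-input systems by prolongations and applications to control design. *IFAC-PapersOnLine*. arXiv:1910.07215.

Gstöttner, C., Kolar, B., & Schöberl, M. (2021a). A finite test for the linearizability of two-input systems by a two-dimensional endogenous dynamic feedback. arXiv:2011.06929.

Gstöttner, C., Kolar, B., & Schöberl, M. (2021b). Necessary and sufficient conditions for the linearizability of two-input systems by a two-dimensional endogenous dynamic feedback. arXiv:2106.14722. Journal version in *International Journal of Control* (2023).

Jakubczyk, B., & Respondek, W. (1980). On linearization of control systems. *Bulletin de l'Académie Polonaise des Sciences, Série des Sciences Mathématiques, 28*, 517–522.

Nicolau, F., & Respondek, W. (2016a). Two-input control-affine systems linearizable via one-fold prolongation and their flatness. *European Journal of Control, 28*, 20–37.

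Nicolau, F., & Respondek, W. (2016b). Flatness of two-input control-affine systems linearizable via a two-fold prolongation. In *55th IEEE Conference on Decision and Control*.

Nicolau, F., Respondek, W., & Li, S. (2025). Dynamic feedback linearization of two-input control systems via successive one-fold prolongations. arXiv:2505.06677.

Rouchon, P. (1994). Necessary condition and genericity of dynamic feedback linearization. *Journal of Mathematical Systems, Estimation, and Control, 4*.

Sluis, W. M. (1993). A necessary condition for dynamic feedback linearization. *Systems & Control Letters, 21*, 277–283.

## Appendix A. Proofs of Lemmas

### A.1. Proof of Lemma 3.2

(a) For $v,w\in G$, the Jacobi identity gives

$$[v,[w,\tau]]-[w,[v,\tau]]=[[v,w],\tau]\in G^+. \tag{9}$$

Let $v$ range over $K$ and $w$ over $G$. Then $K\subset\mathcal C(G^+)$ says that the first term always lies in $G^+$, and $[G,K^+]\subset G^+$ says that the second does. For $K=G^-$ the latter holds because $K^+\subset G$.

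(b) The bracket induces a nonzero skew form on $E$ with values in the line $\overline E/E$. Its kernel is $\mathcal C(E)$, and it vanishes on $A\times A$. Write $E=A+\operatorname{span}\{w\}$. The functional $a\mapsto[a,w]\bmod E$ on $A$ is nonzero. Its kernel therefore has corank one in $A$, and it lies in $\mathcal C(E)$. As $\mathcal C(E)$ has corank at least two in $E$, the two coincide. ∎

### A.2. Proof of Lemma 4.2

(a) From $(G^-)^+\subset G$ we get $\mu(G^-)\le\mu(G)$. So the numbers $\mu(G^{-j})$ are non-increasing and at most two. On the other hand, $G^{-k-l}\subset D_0^{-l}$ for some $k$ and all $l$. By (2), $D_0^{-l}$ is the annihilator of $\mathrm dx,\mathrm du,\dots,\mathrm du_{l-1}$ and has codimension $n+2l$. Hence $\mu(G^{-j})$ never drops below two. It follows that $G^-$ is a state distribution, and that $(G^-)^+=G$ by comparing coranks. Finally, every distribution contains some $D_0^{-l}$.

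(b) By (5) we have $H^-\subset G$, so $H^{-k-1}\subset G^{-k}\subset D_0$ for some $k$.

(c) Applying (4) to $G^-\subset K\subset(G^-)^+$ gives $\mu(K)\le2$, and $K^{-k}\subset G^{-k}\subset D_0$ for some $k$. ∎

### A.3. Proof of Lemma 4.3

(a) Given a flat output $y$, let $B$ be the annihilator of $\mathrm dy_{[R-1]}$. It has corank $\#R-n$ in $D_0$. By (2), $B^{+k}$ is the annihilator of $\mathrm dy_{[R-1-k]}$, so $B$ is a linearizable state distribution. Thus $\delta(D_0)\le d$.

For the converse we use the classical construction of linearizing outputs. Let $B\subset D_0$ be a linearizable state distribution, and put $X_i=(B^{+i})^\perp$, so that $X_s=0$ for some $s$. By (2), time differentiation induces injective linear maps

$$X_{i+1}/X_{i+2}\to X_i/X_{i+1}.$$

For $i=s-1,\dots,0$, choose functions whose differentials give a basis of $X_i/X_{i+1}$ as follows. Take the time derivatives of the functions chosen in the previous step, and complete them by first integrals of $B^{+i}$. Since $\dim(X_0/X_1)=2$, exactly two chains of derivatives are started. So $X_0$ has a basis $\mathrm dy_{[P-1]}$ for some pair $y$ and some multi-index $P$.

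The forms $\mathrm dy_{[P-1+k]}$ span $(B^{-k})^\perp$, which has dimension $\#P+2k$ by Lemma 4.2(a). They are therefore independent for every $k$. The inclusions $B\subset D_0$ and $B^-\subset D_{-1}$ show that $x$ is a function of $y_{[P-1]}$ and $u$ is a function of $y_{[P]}$. Hence $y$ is a flat output, and $d\le\#P-n=\dim(D_0/B)$.

(b) If $B\subset G$ is a linearizable state distribution, so is $B^-\subset G^-$, because $(B^-)^+=B$. If $B\subset G^-$ is one, so is $B^+\subset G$, because $\mu(B^+)\le2$ by (4). Both passages preserve the corank, since $\mu=2$ for all state distributions. Hence $\delta(G^-)=\delta(G)$. The second statement follows from this and Lemma 4.2(b) with $H=G^+$. ∎

### A.4. Proof of Lemma 4.5

Let $y$ be a flat output. The functions $y^j_i$ are coordinates on the jet space. Their coordinate vector fields commute and satisfy $[\partial_{y^j_{i+1}},\tau]=\partial_{y^j_i}$.

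Let $A\ne T$ be involutive. At least one of these vector fields lies outside $A$, and only finitely many do. Choose such a field $w=\partial_{y^j_i}$ with $i$ maximal, and put $v=\partial_{y^j_{i+1}}$. Then

$$v\in A,\qquad [v,\tau]=w\notin A,\qquad [v,w]=0.$$

In particular $\mu(A)\ge1$. If $\mu(A)=1$, then $A=A^-+\operatorname{span}\{v\}$ and $A^+=A+\operatorname{span}\{w\}$. Lemma 3.2(a) and $[v,w]=0$ then give $[A,w]\subset A^+$, so $A^+$ is involutive.

Consequently, the sequence $G^{+i}$ grows strictly as long as its members are involutive and different from $T$. As $G$ has finite codimension and is not linearizable, there is a first non-involutive member $G^{+k}$. By the previous paragraph, $\mu(G^{+(k-1)})\ge2$. By (4), the numbers $\mu(G^{+i})$ are non-increasing, and $\mu(G)=2$. So they equal two for all $i<k$. ∎

### A.5. Proof of Lemma 7.1

(a) The inclusions $H\subset_1D\subsetneq H^+$ and (4) give $\mu(H)=2$ and $D\subset_1H^+$. By Lemma 4.2(b), $H$ is a state distribution with $H^-\subset_1G$. Lemmas 4.4(a) and 4.3(b) give $\delta(G)\le\delta(H^-)+1=\delta(H)+1$.

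(b) Suppose that $H^+=D$. Then $H^-\subset_1H$, and $H^-\subset\mathcal C(D)$ by Lemma 3.2(a). Also $G\not\subset H^-$, since $G^+\not\subset H$. Hence $H=G+H^-\subset\mathcal C(D)$. This is impossible, because $H$ has corank one in the non-involutive distribution $D$.

(c) If $\overline D\ne T$, put $A=(\overline D)^-$. If $\overline D=T$, put $A=\ker\mathrm d\psi$ for a first integral $\psi$ of $G$ with $\mathrm d\psi\ne0$. In both cases $A$ is involutive, contains $G$, and satisfies $A^+\subset\overline D$.

The distribution $H=D\cap A$ has corank one in $D$. In the first case it is the kernel of the surjection $D\to(\overline D+D^+)/\overline D$ induced by $v\mapsto[v,\tau]$. In the second case $D\subset A$ would imply $\overline D\ne T$.

Since $G\subset\mathcal C(D)$, we have $[G,H]\subset D\cap A=H$. Together with $G\subset_1H$, this shows that $H$ is involutive, and so it is a splitting. By (a) and (b), $D\subset_1H^+\subset\overline D$, and therefore $H^+=\overline D$. ∎
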